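\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\PP}{\mathbb P_2}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\VV}{\mathcal V}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prior}{Prior}

\title{A short proof of Dr\'ezet's theorem on generic\\ prioritary sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{tabular}{l}
{\large\bf Contents}\\[6pt]
1 -- Introduction\\
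2 -- Exceptional bundles\\
3 -- Generic prioritary bundles
\end{tabular}
\end{center}

\section{Introduction}

Following Hirschowitz and Laszlo \cite{HL}, a torsion-free sheaf $V$ on the complex projective plane is called \emph{prioritary} when $\Ext^2(V,V(-1))=0$. Fix a class $v\in K(\PP)\simeq\mathbb Z^3$, of rank $r\ge1$ and Chern classes $c_1,c_2$. The prioritary sheaves of class $v$ form an irreducible stack, so one can speak of the generic one. It is semistable, in the sense of Gieseker, exactly when the moduli space $M(v)$ of semistable sheaves is nonempty. Dr\'ezet \cite{D97} determined it when $M(v)$ is empty (see also \cite{D99}). We give a simpler proof of his theorem.

The statement uses the slope and the discriminant of $v$, and the Hilbert polynomial of $\OO$:
$$\mu=\frac{c_1}{r},\qquad \Delta=\frac1r\Big(c_2-\frac{r-1}{2r}c_1^2\Big),\qquad P(X)=\frac{(X+1)(X+2)}2 .$$
A bundle $F$ is \emph{exceptional} if it is simple and $\Ext^1(F,F)=\Ext^2(F,F)=0$. Write $r_F$ for its rank and $x_F$ for the smaller root of $X^2-3X+1/r_F^2$. Let $I_F$ be the open interval of centre $\mu(F)$ and radius $x_F$. Every rational number lies in exactly one $I_F$. For $\mu\in I_F$ put
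$$\delta(\mu)=P\big(-|\mu-\mu(F)|\big)-\Delta(F),\qquad
\delta'(\mu)=\delta(\mu)-\frac1{r_F^2}\Big(1-\frac{|\mu-\mu(F)|}{x_F}\Big).$$
The graph of $\delta$ over $I_F$ consists of two arcs: $G(F)$, where $\mu\le\mu(F)$, and $D(F)$, where $\mu\ge\mu(F)$. We say that a class or a sheaf of positive rank lies on an arc if its point $(\mu,\Delta)$ does. Finally, the ideal sheaf $\II_x$ of a point has $\Ext^1(\II_x,\OO)\simeq\CC$, which defines a nonsplit extension
$$0\to\OO\to\VV_x\to\II_x\to0 .$$

\begin{thmA}[Dr\'ezet]
Assume that $-1<\mu\le0$, that $\Delta\ge\mu(\mu+1)/2$, and that $M(v)$ is empty. Let $V$ be the generic prioritary sheaf of class $v$.
\begin{enumerate}
\item If $\Delta\le\delta'(\mu)$, then $V\simeq E_1^{m_1}\oplus\dots\oplus E_k^{m_k}$, where $k$ is $2$ or $3$, the $E_i$ are distinct exceptional bundles, and the $m_i$ are positive.
\item Suppose that $\Delta>\delta'(\mu)$ and $(c_1,c_2)\ne(0,1)$. Let $F$ be the exceptional bundle with $\mu\in I_F$. Then
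$$p=r\,r_F\big(P(-|\mu-\mu(F)|)-\Delta-\Delta(F)\big)$$
is a positive integer, and $V\simeq F^p\oplus U$ with $U$ a stable bundle. This bundle lies on $G(F)$ if $\mu\le\mu(F)$, and on $D(F)$ if $\mu\ge\mu(F)$.
\item If $(c_1,c_2)=(0,1)$, then $V\simeq\OO^{r-2}\oplus\VV_x$ for some point $x$.
\end{enumerate}
\end{thmA}

The proof in \cite{D97} starts from the irreducibility theorem of \cite{HL} and the Dr\'ezet--Le Potier conditions for the existence of stable sheaves. It then uses the inductive construction of triads of exceptional bundles. Part 1 comes from a tiling of the region under $\delta'$, obtained with the generalized Beilinson spectral sequence and limits of exceptional series. Part 2 comes from a resolution by exceptional bundles, which needs a global generation lemma, a Bertini argument and the vanishing theorem of \cite{D86}.

We keep the same starting point, recalled in \S2.1, and replace the rest by two short arguments. Our proof of Theorem A involves no mutations, resolutions, spectral sequences or tiling.

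The first argument is restriction to a smooth cubic. It shows, by a single computation, that all the extension groups between the summands in parts 1 and 2 vanish (Proposition \ref{vanish}). The vanishing itself is known. It is proved in \cite{D86} for two exceptional bundles and in \cite[Lemme 3.1]{D97} in the other case. It also follows from a more general theorem of Coskun, Huizenga and Kopper \cite{CHK}, which again relies on the inductive construction of exceptional bundles. The idea of restricting to an anticanonical curve comes from the theory of exceptional and rigid sheaves on del Pezzo surfaces \cite{KO,Ku}. To apply it to bundles that are not rigid, we use the fact that restriction is a submersion, which is familiar from the Poisson geometry of moduli spaces (cf.\ \cite{Bo}).

The second argument shows that the Harder--Narasimhan factors of $V$ are orthogonal for the Euler form (Lemma \ref{HN}). This fact, and the shape of the filtration that follows from it, go back to \cite{DLP,HL}; see also Coskun and Huizenga \cite{CH}. It is usually derived from the codimension of the Shatz strata. We obtain it by reversing an extension, in the spirit of Schofield's criterion for subrepresentations of a general quiver representation \cite{Sc}. The subtraction of $p[F]$ from $v$ in part 2 is taken from \cite{D97}.

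We also recover the two other theorems of \cite{D97}. Neither is used in the proof of Theorem A.

\begin{thmB}[Dr\'ezet]
If $M(v)$ is empty, no prioritary sheaf of class $v$ is simple. In particular, none belongs to a fine moduli space in the sense of \cite{D97}, whose members are simple by definition.
\end{thmB}

By a \emph{triad} we shall mean a triple $(E,F,G)$ of exceptional bundles such that
$$-1\le\mu(E)<\mu(F)<\mu(G)\le0,\qquad \chi(F,E)=\chi(G,E)=\chi(G,F)=0 .$$
Its \emph{triangle} $\TT_{(E,F,G)}$ is the set of points $(\mu,\Delta)$ of the nonzero combinations of $[E]$, $[F]$, $[G]$ with real coefficients $\ge0$.

\begin{thmC}[Dr\'ezet]\leavevmode
\begin{enumerate}
\item The triangles of two distinct triads meet exactly in the vertex or side spanned by their common bundles. They are disjoint if there is no common bundle.
\item A rational point $(\mu,\Delta)$ with $-1\le\mu\le0$ lies in a triangle if and only if $\mu(\mu+1)/2\le\Delta\le\delta'(\mu)$.
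\item If the point of $v$ lies in $\TT_{(E,F,G)}$, the generic prioritary sheaf of class $v$ is $E^m\oplus F^n\oplus G^p$, where
$$m=\chi(v,E),\qquad n=\chi(v,F)-m\,\chi(E,F),\qquad p=\chi(G,v).$$
\end{enumerate}
\end{thmC}

\subsection*{Notation}

We write $F^m$ for the direct sum of $m$ copies of $F$, and call it \emph{semi-exceptional} when $F$ is exceptional. If $U$ is a bundle, $\ad U$ is its bundle of trace-free endomorphisms. It is self-dual, and $U^*\otimes U=\OO\oplus\ad U$. Put $\chi(A,B)=\sum(-1)^i\dim\Ext^i(A,B)$. For sheaves of positive rank, Riemann--Roch and Serre duality read
$$\chi(A,B)=r(A)\,r(B)\big(P(\mu(B)-\mu(A))-\Delta(A)-\Delta(B)\big),$$
$$\Ext^i(A,B)\simeq\Ext^{2-i}(B,A(-3))^* .$$
Two sheaves or classes $A$, $B$ of positive rank will be called \emph{orthogonal} if
\begin{equation}\label{orth}
|\mu(A)-\mu(B)|\le1\quad\text{and}\quad\Delta(A)+\Delta(B)=P\big(-|\mu(A)-\mu(B)|\big).
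\end{equation}
When $\mu(A)\ge\mu(B)$, the equality means that $\chi(A,B)=0$.

\section{Exceptional bundles}

\subsection{Background}

We use the following classical results. They are the ones that give a meaning to the word ``generic'' and to the function $\delta$.

\begin{itemize}
\item[(R1)] \cite{HL} The stack $\Prior(v)$ of prioritary sheaves of class $v$ is smooth, and irreducible if nonempty. For $-1\le\mu\le0$, it is nonempty if and only if $\Delta\ge\mu(\mu+1)/2$.
\item[(R2)] \cite{DLP,D86,D87} An exceptional bundle $F$ is stable and is determined by its slope. The integers $r_F$ and $c_1(F)$ are coprime, and $\Delta(F)=\frac12(1-1/r_F^2)$. Every rational number lies in exactly one $I_F$.
\item[(R3)] \cite{DLP} A semistable sheaf is either semi-exceptional or satisfies $\Delta\ge\delta(\mu)$. Every class with $r\ge2$ and $\Delta\ge\delta(\mu)$ is the class of a stable bundle.
\end{itemize}

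The function $t\mapsto P(-t)$ decreases from $1$ to $0$ on $[0,1]$. The equation of $x_F$ gives $0<x_F<1/2$ and
\begin{equation}\label{xF}
P(-x_F)=\Delta(F)+\tfrac12 .
\end{equation}
Hence $\delta>1/2$ on $I_F$. By (R2) and (R3), $F$ is then the only stable sheaf of its class. Note also that the classes lying on $G(F)\cup D(F)$ are orthogonal to $F$.

By Serre duality, a torsion-free sheaf $V$ is prioritary if and only if $\Hom(V,V(-2))=0$. This gives the following criterion.
\begin{itemize}
\item[(P)] A successive extension of semistable sheaves whose slopes lie in an interval of length $1$ is prioritary.
\end{itemize}

We also use standard facts on families of sheaves \cite{HuL}. A stable bundle $U$ has $\Ext^2(U,U)=0$, so it belongs to a \emph{complete family}: a family of stable bundles over a smooth variety whose Kodaira--Spencer map at $U$ is surjective. A morphism from a smooth variety to a smooth stack that is surjective on tangent spaces at some point is smooth there, so its image contains a nonempty open substack.

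\subsection{The region between $\delta'$ and $\delta$}

\begin{lemma}\label{region}
For a class $v$ of positive rank and an exceptional bundle $F$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\mu\in I_F$ and $\delta'(\mu)<\Delta<\delta(\mu)$;
\item[\rm(ii)] $v=p[F]+u$, where $p$ is a positive integer and $u$ is a class of positive rank lying on $G(F)\cup D(F)$.
\end{itemize}
In that case $p=r\,r_F(\delta(\mu)-\Delta)$, and
\begin{equation}\label{bary}
r(u)\big(\mu(u)-\mu(F)\big)=r\big(\mu-\mu(F)\big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{bary} holds for any class $u=v-p[F]$ of positive rank, by additivity of the rank and of $c_1$. So (ii) also implies that $\mu\in I_F$, on the same side of $\mu(F)$ as $\mu(u)$. We may therefore assume $\mu\in I_F$. We treat the case $\mu\le\mu(F)$. For the other one, replace $\chi(F,\cdot)$ by $\chi(\cdot,F)$ and $G(F)$ by $D(F)$.

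A class $u$ of positive rank lies on $G(F)$ if and only if $\chi(F,u)=0$ and $0\le\mu(F)-\mu(u)<x_F$. Since $\chi(F,F)=1$, the only candidate in (ii) is
$$p=\chi(F,v)=r\,r_F(\delta(\mu)-\Delta),\qquad u=v-p[F].$$
The integer $p$ is positive if and only if $\Delta<\delta(\mu)$. As $r(u)=r-p\,r_F$, the definition of $\delta'$ gives
$$r\,r_F^2\big(\Delta-\delta'(\mu)\big)=r(u)-\frac{r\,|\mu-\mu(F)|}{x_F}.$$
By \eqref{bary}, this is positive if and only if $r(u)>0$ and $|\mu(u)-\mu(F)|<x_F$.
\end{proof}

\subsection{Restriction to a cubic}

Fix a smooth cubic $C\subset\PP$. For a class $u$ of positive rank, let $\mathcal B(u)$ be the stack of bundles $W$ of rank $r(u)$ on $C$ with an isomorphism $\det W\simeq\OO_C(c_1(u))$. It is smooth, with tangent space $H^1(\ad W)$ at $W$. It is irreducible, because after a large twist any two of its members are extensions of the same line bundle by a trivial bundle. Its semistable locus is open, and it is nonempty since an elliptic curve carries semistable bundles of every rank and determinant \cite{At,Tu}.

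\begin{lemma}\label{cubic}
Let $u$ be the class of a stable bundle on $\PP$. Every nonempty open substack of $\mathcal B(u)$ contains the restriction of a stable bundle of class $u$.
\end{lemma}

\begin{proof}
Take a stable bundle $U$ of class $u$ and a complete family containing it, with base $S$. After shrinking $S$, restriction to $C$ defines a morphism $S\to\mathcal B(u)$. It is surjective on tangent spaces at $U$, by the exact sequence
$$H^1(\ad U)\to H^1(\ad U|_C)\to H^2\big((\ad U)(-3)\big)\simeq H^0(\ad U)^*=0 .$$
So its image contains a nonempty open substack of the irreducible stack $\mathcal B(u)$.
\end{proof}

\begin{prop}\label{vanish}
Let $F$ be an exceptional bundle, and let $u$ be the class of a stable bundle orthogonal to $F$. Then some stable bundle $U$ of class $u$ satisfies
$$\Ext^1(F,U)=\Ext^1(U,F)=0 .$$
In particular, $\Ext^1$ vanishes in both directions between two orthogonal exceptional bundles.
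\end{prop}

\begin{proof}
For a stable bundle $U$ of class $u$, put $(A,B)=(F,U)$ if $\mu(F)\ge\mu(u)$, and $(A,B)=(U,F)$ otherwise. Thus $\chi(A,B)=0$. It is enough to choose $U$ so that
\begin{equation}\label{goal}
\Hom(A|_C,B|_C)=0 .
\end{equation}
Indeed, stability gives $\Hom(A,B(-3))=0$ and $\Ext^2(A,B)\simeq\Hom(B,A(-3))^*=0$. We thus have an exact sequence
$$0\to\Hom(A,B)\to\Hom(A|_C,B|_C)\to\Ext^1(A,B(-3))\to\Ext^1(A,B).$$
If \eqref{goal} holds, then $\Hom(A,B)=0$. Hence $\Ext^1(A,B)=0$, because $\chi(A,B)=0$. The sequence then gives $\Ext^1(B,A)^*\simeq\Ext^1(A,B(-3))=0$.

Suppose that $\mu(u)\ne\mu(F)$. By Lemma \ref{cubic} we can choose $U$ with $U|_C$ semistable. The same lemma, applied to the class of $F$, shows that $F|_C$ is semistable. Since $\mu(A)>\mu(B)$, we get \eqref{goal}.

Suppose that $\mu(u)=\mu(F)$. By coprimality, $r(u)=n\,r_F$ for an integer $n$, and \eqref{orth} gives $\Delta(u)-\Delta(F)=1/r_F^2$. If $n=1$, this difference also equals $(c_2(u)-c_2(F))/r_F$. Then $r_F=1$ and $U$ is a line bundle of discriminant $1$, which is absurd. So $n\ge2$.

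We have $H^0(\ad F|_C)=0$, since both $H^0(\ad F)$ and $H^1((\ad F)(-3))\simeq H^1(\ad F)^*$ vanish. By semicontinuity,
$$\Hom(F|_C,F|_C\otimes L)=H^0(L)\oplus H^0\big((\ad F|_C)\otimes L\big)=0$$
for all but finitely many $L\in\Pic^0(C)$. As $n\ge2$, we can choose $L_1,\dots,L_n$ outside this finite set with $L_1\otimes\dots\otimes L_n\simeq\OO_C$. Then $W=F|_C\otimes(L_1\oplus\dots\oplus L_n)$ belongs to $\mathcal B(u)$ and satisfies the open condition $\Hom(F|_C,W)=0$. Lemma \ref{cubic} now provides $U$ satisfying \eqref{goal}.
\end{proof}

\section{Generic prioritary bundles}

\subsection{The Harder--Narasimhan filtration}

In this subsection we assume that $-1\le\mu\le0$ and $\Delta\ge\mu(\mu+1)/2$. The classes of the Harder--Narasimhan factors are constant on a dense open substack of $\Prior(v)$ \cite[\S2.3]{HuL}. Let $V$ belong to it. Let $V_1,\dots,V_k$ be its factors, in decreasing order of reduced Hilbert polynomial (Hilbert polynomial divided by rank).

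\begin{lemma}\label{HN}
The $V_i$ have slopes in $[-1,0]$ and are pairwise orthogonal.
\end{lemma}

\begin{proof}
On $\PP$ a class is determined by its Hilbert polynomial. Since relative Quot schemes are proper, having a subsheaf of a given class is a closed condition in a flat family. So (R1) implies:
\begin{itemize}
\item[$(*)$] for each $i$, \emph{every} prioritary sheaf of class $v$ has a subsheaf of class $[V_1]+\dots+[V_i]$.
\end{itemize}
We apply this twice.

First, take $\OO(-1)^{-c_1}\oplus\OO^{r+c_1}$ and tensor one of its line bundles with the ideal of
$$c_2-\frac{c_1(c_1+1)}2=r\Big(\Delta-\frac{\mu(\mu+1)}2\Big)\ge0$$
points. The resulting sheaf has class $v$ and is prioritary by (P). Its nonzero subsheaves have slope $\le0$, and its quotients of positive rank have slope $\ge-1$. By $(*)$, $\mu(V_1)\le0$ and $\mu(V_k)\ge-1$.

Next, for $1\le i<k$, put $A=V_1\oplus\dots\oplus V_i$ and $B=V_{i+1}\oplus\dots\oplus V_k$. Consider any extension
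$$0\to B\to W\to A\to0 .$$
By (P), $W$ is prioritary, so by $(*)$ it has a subsheaf $A'$ of class $[A]$. The kernel $K\subset B$ and the cokernel $Q$ of $A'\to A$ have the same class. Suppose that $K\ne0$, so that it has positive rank. As $K\subset B$, its reduced Hilbert polynomial is at most that of $V_{i+1}$. As $Q$ is a quotient of $A$, the same polynomial is at least that of $V_i$. This is a contradiction. Hence $K=0$, so $Q=0$, and $A'$ splits the extension.

Therefore $\Ext^1(A,B)=0$. Semistability of the factors gives $\Hom(A,B)=0$ and $\Ext^2(A,B)\simeq\Hom(B,A(-3))^*=0$. Taking direct summands, we obtain $\chi(V_i,V_j)=0$ for all $j>i$.
\end{proof}

\begin{prop}\label{dich}
If $M(v)$ is empty, one of the following holds.
\begin{itemize}
\item[\rm(a)] $k$ is $2$ or $3$, and $V\simeq E_1^{m_1}\oplus\dots\oplus E_k^{m_k}$ with $m_i>0$, where the $E_i$ are distinct, pairwise orthogonal exceptional bundles with slopes in $[-1,0]$.
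\item[\rm(b)] $k=2$, one factor is $F^p$ with $F$ exceptional, and the other lies on $G(F)\cup D(F)$. In this case $\Delta>\delta'(\mu)$.
\end{itemize}
\end{prop}

\begin{proof}
Since $M(v)$ is empty, $k\ge2$. Suppose first that every factor is semi-exceptional, say $V_i=E_i^{m_i}$. By Lemma \ref{HN} and Proposition \ref{vanish}, all the groups $\Ext^1(E_i,E_j)$ vanish, so the filtration splits. The matrix $(\chi(E_i,E_j))$ is triangular with $1$ on the diagonal. Hence the $[E_i]$ are linearly independent in $K(\PP)\simeq\mathbb Z^3$, and $k\le3$. This is (a).

Suppose now that some factor $U$ is not semi-exceptional. Then $\Delta(U)>1/2$ by (R3). By \eqref{orth}, any other factor has discriminant at most $1-\Delta(U)<1/2$, so it is of the form $F^p$ with $F$ exceptional. By \eqref{orth} and \eqref{xF},
$$P\big(-|\mu(U)-\mu(F)|\big)=\Delta(F)+\Delta(U)>P(-x_F).$$
Thus $\mu(U)\in I_F$, and $U$ lies on $G(F)\cup D(F)$. By (R2), this determines $F$. Distinct factors have distinct reduced Hilbert polynomials, so $k=2$. Lemma \ref{region} gives $\Delta>\delta'(\mu)$. This is (b).
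\end{proof}

\subsection{Proof of Theorem A}

Torsion-free sheaves of rank $1$ are stable, so $r\ge2$. By (R3), $\Delta<\delta(\mu)$.

\medskip
\noindent\emph{Part 1.} If $\Delta\le\delta'(\mu)$, we are in case (a) of Proposition \ref{dich}.

\medskip
\noindent\emph{Part 2.} By Lemma \ref{region}, $p$ is a positive integer, and $u=v-p[F]$ has positive rank and lies on the stated arc. If $u$ had rank $1$, then $\mu(u)$ would be an integer in $I_F$, so $F=\OO(\mu(u))$ by (R2). Equation \eqref{bary} would give $\mu=\mu(F)$, hence $\mu=0$ and $F=\OO$. We would then have $c_2=c_2(u)=\delta(0)=1$, which is excluded. So $r(u)\ge2$.

By (R3) and Proposition \ref{vanish}, there is a stable bundle $U$ of class $u$ such that
$$\Ext^1(F^p\oplus U,\,F^p\oplus U)=\Ext^1(U,U).$$
Let $(U_s)_{s\in S}$ be a complete family containing $U$. The bundles $F^p\oplus U_s$ are prioritary by (P). The equality above shows that the resulting morphism $S\to\Prior(v)$ is surjective on tangent spaces at $U$. Its image therefore contains a nonempty open substack, which is dense by (R1).

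\medskip
\noindent\emph{Part 3.} The factors of $V$ have slopes $\le0$ and $c_1=0$, so they all have slope $0$. We are thus in case (b) of Proposition \ref{dich}, with $F=\OO$. The other factor has $c_1=0$, $c_2=1$ and discriminant $\delta(0)=1$. It therefore has rank $1$ and is an ideal $\II_x$. The filtration of $V$ reads
$$0\to\OO^{r-1}\to V\to\II_x\to0 .$$
The group $\mathrm{GL}_{r-1}$ acts transitively on the nonzero elements of $\Ext^1(\II_x,\OO^{r-1})\simeq\CC^{r-1}$. So $V$ is either $\OO^{r-2}\oplus\VV_x$ or $\OO^{r-1}\oplus\II_x$. The first sheaf is prioritary by (P). It satisfies the open condition $\Ext^1(\,\cdot\,,\OO)=0$, because the connecting map $\Hom(\OO,\OO)\to\Ext^1(\II_x,\OO)$ of the extension defining $\VV_x$ is onto. The second sheaf does not satisfy this condition, so it is not generic. \qed

\subsection{Proof of Theorems B and C}

\begin{proof}[Proof of Theorem B]
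Suppose that $\Prior(v)$ is nonempty. After a twist, Theorem A applies, by (R1). The generic sheaf is then either decomposable or equal to some $\VV_x$, which has the nonzero nilpotent endomorphism $\VV_x\to\II_x\subset\OO\subset\VV_x$. By semicontinuity, $\dim\Hom(W,W)\ge2$ for every $W$ in $\Prior(v)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We begin with part 3. The matrix of $\chi$ on $[E],[F],[G]$ is triangular with $1$ on the diagonal. So these classes form a basis of $K(\PP)\otimes\mathbb Q$, in which the coordinates of $v$ are the stated integers $m,n,p$. They are $\ge0$ by hypothesis. The bundle $V=E^m\oplus F^n\oplus G^p$ is prioritary by (P), and $\Ext^1(V,V)=0$ by Proposition \ref{vanish}. It is thus an open point of $\Prior(v)$, and hence the generic sheaf.

For part 1, consider the cones spanned by two triads. Their intersection is a rational polyhedral cone, so it is spanned by integral classes. For such a class, part 3 gives two decompositions of the generic sheaf. By the Krull--Schmidt theorem, only bundles common to the two triads occur in them.

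For part 2, represent the point by a class $v$ of positive rank. Suppose that it lies in a triangle, and let $V$ be as above. The lower bound on $\Delta$ follows from (R1). Since $r^2(1-2\Delta)=\chi(V,V)>0$, we have $\Delta<1/2<\delta(\mu)$. Assume that $\Delta>\delta'(\mu)$. Exceptional bundles lie on the graph of $\delta'$, so $v$ is not the class of a semi-exceptional bundle. It follows that $-1<\mu<0$ and, by (R3), that $M(v)$ is empty. By part 2 of Theorem A, $V$ has a stable summand of discriminant $>1/2$. This contradicts the Krull--Schmidt theorem.

Conversely, suppose that $\mu(\mu+1)/2\le\Delta\le\delta'(\mu)$. Then $v$ is a positive combination of at most three pairwise orthogonal exceptional bundles with slopes in $[-1,0]$. This follows from (R3) if $M(v)$ is nonempty, and from Proposition \ref{dich} otherwise. If there are three bundles, they form a triad.

It remains to complete one or two such bundles to a triad. Here, and only here, we use the classification of helices \cite{D86,GR}, which says the following. Every exceptional bundle lies in a helix, and so does every pair $(E,G)$ of exceptional bundles with $\Ext^*(G,E)=0$. Up to a common twist, a helix consists either of all the line bundles, or of the twists of the members of a triad by the $\OO(3j)$, $j\in\mathbb Z$.

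An orthogonal pair satisfies the required vanishing, by the proof of Proposition \ref{vanish}. If our bundles are line bundles, they belong to the triad $(\OO(-1),\Omega^1(1),\OO)$. Otherwise one of them has slope strictly between $-1$ and $0$. In a helix containing them, the members with slopes in $[-1,0]$ then form a triad.
\end{proof}

\end{document}
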